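\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Hp{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\Pe{\mathcal P}
\newcommand\La{\Lambda}
\newcommand\PG{P\Gamma}
\newcommand\w{\omega}
\newcommand\bs{\backslash}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Periods of all smooth cubic surfaces in terms of their invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The period map of Allcock, Carlson and Toledo sends a smooth cubic surface to a point of a four-dimensional ball quotient. Bolbachan computed this point for the one-parameter family of cyclic cubic surfaces. We compute it for every smooth cubic surface, without choosing a line on it. The answer is the period of an elliptic surface whose coefficients are explicit polynomials in the five Salmon invariants. For a cubic surface in Sylvester form, the coordinates of the period point are given by five integrals of one Gauss hypergeometric function.
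\end{abstract}

\section{Introduction}

Put $\w=e^{2\pi i/3}$, $\theta=\w-\w^2$, $\E=\Z[\w]$ and $K=\Q(\w)$. Let $S\subset\PP^3$ be a smooth cubic surface and let $T$ be the cyclic triple cover of $\PP^3$ with branch locus $S$. The deck transformation makes $H^3(T,\Z)$ an $\E$-module. Allcock, Carlson and Toledo \cite{ACT} equip this module with a hermitian form, for which it is isometric to
$$\La=\E^5,\qquad (x,y)=-x_0\bar y_0+x_1\bar y_1+\dots+x_4\bar y_4.$$
The \emph{norm} of a vector $x$ is $(x,x)$. For a hermitian lattice $M$ we write $\D(M)$ for the set of negative lines in $M\otimes_\E\C$. The one-dimensional eigenspace of the deck transformation in $H^{2,1}(T)$ defines a point $\lambda(S)\in\D(H^3(T,\Z))$.

Let $\D=\D(\La)$, $\Gamma=\Aut(\La)$ and $\PG=\Gamma/\mu_6$. Let $\D'\subset\D$ consist of the points orthogonal to no vector of norm $1$. The image $\Pe(S)$ of $\lambda(S)$ in $\PG\bs\D$ is the \emph{period} of $S$. By \cite[Theorems 2.20 and 3.17]{ACT}, the map $\Pe$ is an isomorphism of orbifolds from the moduli space of smooth cubic surfaces to $\PG\bs\D'$, and it extends to an isomorphism of analytic spaces from the moduli space of stable cubic surfaces to $\PG\bs\D$.

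The same moduli space has a classical description, which we recall following \cite[Sections 1 and 6]{DvG} and \cite[Sections 9.4 and 9.5]{Dol}. A general cubic surface has a \emph{Sylvester form}
$$S_a:\quad a_1x_1^3+\dots+a_5x_5^3=0,\quad x_1+\dots+x_5=0,\qquad a\in(\C^*)^5.$$
It is smooth if and only if $\sum\pm a_i^{-1/2}\ne0$ for all choices of signs. Let $\sigma_i$ be the elementary symmetric functions of $a$. The \emph{Salmon invariants} of a cubic form are determined by their values on Sylvester forms:
\begin{equation}\label{eq:salmon}
I_8=\sigma_4^2-4\sigma_3\sigma_5,\quad I_{16}=\sigma_1\sigma_5^3,\quad I_{24}=\sigma_4\sigma_5^4,\quad I_{32}=\sigma_2\sigma_5^6,\quad I_{40}=\sigma_5^8.
\end{equation}
We give $I_{8n}$ the weight $n$. These invariants identify the moduli space of stable cubic surfaces with the complement of the point $(8:1:0:0:0)$ in $\PP=\PP(1,2,3,4,5)$. The singular surfaces are the zeros of
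$$\Delta=(I_8^2-64I_{16})^2-2^{11}(8I_{32}+I_8I_{24}).$$
A smooth surface has a non-trivial automorphism if and only if $\Theta=0$, where $\Theta=I_{100}^2$ is the irreducible polynomial of weight $25$ equal to $\sigma_5^{36}\prod_{i<j}(a_i-a_j)^2$ on Sylvester forms. For a general point of $\Theta=0$ the automorphism group has order $2$. The \emph{cyclic} surfaces, that is, the cyclic triple covers of $\PP^2$ branched along a smooth cubic curve, are the smooth surfaces with $I_{24}=I_{32}=I_{40}=0$. The Fermat surface is the point $(1:0:0:0:0)$.

Our aim is to pass explicitly from the second description to the first.

\section{Statement of the main result}

Bolbachan \cite{B} did this for the cyclic surfaces, solving a problem of Carlson and Toledo \cite{CT}. For $\tau$ in the upper half-plane $\Hp$, let $X_\tau$ be the cyclic surface whose branch curve is $\C/(\Z+\tau\Z)$. His main theorem states that
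\begin{equation}\label{eq:B}
\Pe(X_\tau)=j_0(\tau):=\tau v_1+v_2,\qquad v_1=(-\theta,\w^2,\w^2,\w^2,0),\quad v_2=(1,0,0,0,1).
\end{equation}
We denote by $H\subset\La$ the primitive sublattice with basis $v_1,v_2$.

Now let $S$ be an arbitrary smooth cubic surface. From its invariants we form two polynomials:
\begin{equation}\label{eq:pq}
\begin{aligned}
p(x)&=I_{40}-\tfrac12I_{24}\,x-\tfrac18I_8\,x^2,\\
q(x)&=x^2+\bigl(\tfrac1{64}I_8^2-I_{16}\bigr)x+I_{32}+\tfrac18I_8I_{24}.
\end{aligned}
\end{equation}
The discriminant of $q$ is $2^{-12}\Delta$. So $v^3=q(x)$ defines a smooth plane cubic $C$, with one point $o$ at infinity. Consider the following family of elliptic curves over $C$:
\begin{equation}\label{eq:Z}
v^3=q(x),\qquad y^2=4w^3-3xv\,w-p(x).
\end{equation}
The coefficients $3xv$ and $p$ have poles at $o$ of order $5$ and at most $6$. We regard them as sections of $\mathcal L^4$ and $\mathcal L^6$, where $\mathcal L=\mathcal O_C(2o)$. The resulting projective Weierstrass surface has a singular point of type $E_7$ over $o$. Let $Z(S)$ be obtained from it by the minimal resolution of this point. Other singular points, if there are any, are left unresolved. Put
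$$\rho(x,v,w,y)=(x,\w v,\w^2w,y),\qquad \Omega=\frac{dx\wedge dw}{vy}.$$
Then $\rho$ is an automorphism of $Z(S)$ and $\rho^*\Omega=\w\Omega$. Define
$$L(S)=\{\alpha\in H^2(Z(S),\Z)\mid \alpha+\rho^*\alpha+\rho^{*2}\alpha=0\}.$$
We let $\w$ act on $L(S)$ as $\rho^*$, and we give $L(S)$ the hermitian form with $(\alpha,\alpha)=-\frac12\alpha^2$. Projection identifies $L(S)\otimes_\E\C$ with the $\w$-eigenspace of $H^2(Z(S),\C)$, equipped with the form $-\int\alpha\wedge\bar\beta$. We will see that this eigenspace contains a unique class $[\Omega]$ whose pull-back to a resolution of $Z(S)$ is represented by $\Omega$.

On the side of the threefold, take all vectors of norm $2$ in $H^3(T,\Z)$ which are orthogonal to $\lambda(S)$, and let $M(S)\subset H^3(T,\Z)$ be their orthogonal complement. The reflection in such a vector fixes $\lambda(S)$. Therefore $M(S)=H^3(T,\Z)$ when $\Aut(S)$ is trivial.

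\begin{theorem}\label{th:main}
The following statements hold for every smooth cubic surface $S$.
\begin{enumerate}
\item There is an isometry $L(S)\to M(S)$ which takes the line spanned by $[\Omega]$ to $\lambda(S)$.
\item Up to the action of $\Gamma$, there is exactly one primitive embedding $\iota\colon L(S)\to\La$ whose orthogonal complement has no vectors of norm $1$. For this embedding
$$\Pe(S)=\iota[\Omega]\mod\PG.$$
\end{enumerate}
\end{theorem}

As a consequence, the modular description of \cite[Theorem 1]{B} has a counterpart for every lattice $M(S)$.

\begin{corollary}\label{cor:strata}
Let $M\subset\La$ correspond to $M(S_0)$ for some smooth cubic surface $S_0$. Let $\D(M)^\circ$ be the set of $z\in\D(M)$ such that every vector of $\La$ of norm $1$ or $2$ orthogonal to $z$ is orthogonal to $M$. Then $S\mapsto[\Omega]$ is a bijection from the set of isomorphism classes of smooth cubic surfaces with $L(S)\simeq M$ to $\Aut(M)\bs\D(M)^\circ$.
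\end{corollary}

For Sylvester forms we also determine the cycles and the embedding. Given $a\in(\C^*)^5$, put $f_a(x)=\prod(x-a_i)$. Let $p_a$ be the Taylor polynomial of degree $2$ of $\sqrt{-f_a}$ at $x=0$, and let $q_a=(f_a+p_a^2)/x^3$. This is a monic quadratic polynomial. Write $F(u)={}_2F_1(\frac1{12},\frac5{12};1;u)$. For $a$ close to $\one=(1,1,1,1,1)$ define
\begin{equation}\label{eq:Pi}
\Pi_i(a)=\int_{a_i}^{\infty}x^{-1/4}\,q_a(x)^{-5/12}\,F\!\left(\frac{f_a(x)}{x^3q_a(x)}\right)dx,\qquad 1\le i\le5.
\end{equation}
The path goes straight from $a_i$ to $1$ and then along the positive real axis. All branches are principal.

\begin{theorem}\label{th:formula}
Let $\mathcal A\subset(\C^*)^5$ be the set of $a$ for which $S_a$ is smooth. The functions $\Pi_i$ continue analytically along every path in $\mathcal A$ starting at $\one$. For every $a\in\mathcal A$ and every such path to $a$ we have
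$$\Pe(S_a)=(\Pi_0,\ \Pi_0-\Pi_1,\ \Pi_0-\Pi_2,\ \Pi_0-\Pi_3,\ \Pi_0-\Pi_4)\mod\PG,$$
where $\Pi_0=\frac12(\Pi_1+\Pi_2+\Pi_3+\Pi_4-\Pi_5)$.
\end{theorem}

In Section \ref{sec:cyclic} we show that Theorem \ref{th:main} reduces to \eqref{eq:B} for cyclic surfaces.

The periods of the Fermat surface and of the Clebsch surface $S_\one$ were found in \cite[Section 11]{ACT}. The latter is $(3,1,1,1,1)$, and we use this value. The surfaces with an action of $S_4$ are studied in \cite{BR}. For general cubic surfaces, the closest results are those of Matsumoto and Terasoma \cite{MT} and of Dolgachev, van Geemen and Kond\=o \cite{DGK}; see also \cite{Dor1,SY}. They recover the period from a curve or a K3 surface, and so from Lauricella integrals. These constructions start from one of the $27$ lines, so they are defined on a cover of the moduli space. The formulas for the inverse map in \cite{AF,MT} likewise concern marked surfaces. The surface \eqref{eq:Z} needs no such choice: it is defined over any field over which the equation of $S$ is defined. To our knowledge it has not appeared before.

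Our proof compares two period maps by means of the Schwarz lemma and an equality of degrees, in the spirit of the uniformization results derived from the Arakelov equality \cite{VZ}. It does not produce an algebraic correspondence between $T$ and $Z(S)$. The integrand of \eqref{eq:Pi} comes from a hypergeometric local system of rank two, pulled back by a varying rational function. In rank one, such pull-backs were used by Doran \cite{Dor2} to construct ball quotients.

\section{Hermitian lattices}

We use discriminant groups as in \cite[Section 3]{B}. For a nondegenerate lattice $R$, the module $D(R)=R^\vee/R$ carries a $K/\E$-valued hermitian form. The overlattices $R'\supset R$ correspond to its isotropic submodules, and $\disc R=|R'/R|\disc R'$. The unimodular overlattices of $M\oplus R$ in which both summands are primitive correspond to the isomorphisms $D(M)\to D(R)$ which change the sign of the form. By a theorem of Feit \cite{Feit}, a positive definite unimodular lattice of rank $n\le5$ is isometric to $\E^n$ with the standard form.

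Put
$$A_{n-1}=\Bigl\{x\in\E^n\Bigm|\sum x_i=0\Bigr\},\qquad D_n=\Bigl\{x\in\E^n\Bigm|\sum x_i\in\theta\E\Bigr\}.$$
For a partition $m=(m_1,m_2,\dots)$ of $5$ put $R_m=\bigoplus A_{m_i-1}$. We call the seven lattices $R_m$ and the lattices $D_3$, $D_4$ \emph{admissible}.

\begin{lemma}\label{lem:admissible}
Let $R$ be an admissible lattice.
\begin{enumerate}
\item If $R=R_m$, then every overlattice $R'\ne R$ contains a vector of norm $1$.
\item Let $R'$ be a positive definite lattice without vectors of norm $1$. If $R'$ has the same rank as $R$ and $D(R')$ is isometric to $D(R)$, then $R'\simeq R$.
\item The map $\Aut(R)\to\Aut(D(R))$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We have $\disc R_m=\prod m_i\le6$, and a finite $\E$-module cannot have order $2$, $5$ or $6$. So either $R'$ is unimodular, or $m=(3,2)$ and $|R'/R|=3$. In the second case $R'$ is the sum of $A_1$ and a unimodular overlattice of $A_2$. In both cases Feit's theorem gives a vector of norm $1$.

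\item The lattice $R_m$ is the orthogonal complement in $\E^5$ of a primitive sublattice $Q$ which has an orthogonal basis with norms $m_i$. Gluing $R'$ to $Q$ gives a positive definite unimodular lattice of rank $5$. Hence $R'$ is also the orthogonal complement of a copy of $Q$ in $\E^5$. Since $R'$ has no vectors of norm $1$, the supports of the basis vectors of $Q$ cover all five coordinates. A vector of norm $m_i$ has at most $m_i$ non-zero coordinates, and $\sum m_i=5$. So these supports are disjoint and the non-zero coordinates are units. Thus $R'\simeq R_m$.

If $R=D_n$, then $D(R')$ has an isotropic submodule of order $3$, so $R'$ has index $3$ in $\E^n$. It is the kernel of a linear form $\E^n\to\E/\theta\E$. No coefficient of this form vanishes, because $R'$ has no vectors of norm $1$. The coefficients are therefore $\pm1$, and $R'\simeq D_n$.

\item We have $D(A_{n-1})\simeq\E/n\E$ and $D(D_4)\simeq\E/3\E$. The isometries of $\E/n\E$ are the residues $u$ with $u\bar u\equiv1\bmod n$. For $n=2,3,4,5$ there are $3,6,6,6$ of them, and all come from $\mu_6$. Summands of coprime orders are preserved by all automorphisms, so only $A_1\oplus A_1$ and $D_3$ remain. In $D(A_1\oplus A_1)\simeq\mathbb F_4^2$ the non-isotropic vectors are those with exactly one non-zero coordinate. Hence every isometry is monomial and lifts. The case of $D_3$ is \cite[Lemma 2]{B}.\qedhere
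\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:embedding}
Let $M\subset\La$ be a primitive sublattice whose orthogonal complement is admissible. Let $\iota\colon M\to\La$ be a primitive embedding such that $\iota(M)^\perp$ has no vectors of norm $1$. Then $\iota$ extends to an element of $\Gamma$.
\end{proposition}

\begin{proof}
The lattice $\iota(M)^\perp$ is positive definite, and the two gluing maps give an isometry $D(M^\perp)\to D(\iota(M)^\perp)$. By the second and third statements of Lemma \ref{lem:admissible}, it is induced by an isometry $M^\perp\to\iota(M)^\perp$. The sum of this isometry and $\iota$ respects the gluing, so it extends to $\La$.
\end{proof}

For a vector $e\in\La$ of norm $1$, the map $h_e(x)=x+\w^2(x,e)e$ is a complex reflection of order $6$ in $\Gamma$. For a vector $r$ of norm $2$ we put $s_r(x)=x-(x,r)r$.

\begin{lemma}\label{lem:invariant}
Let $L\subset\La\otimes_\E\C$ be the $\E$-span of a $\C$-basis. If $L$ is preserved by all $h_e$, then $L=c\La$ for some $c\in\C^*$.
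\end{lemma}

\begin{proof}
For $e$ of norm $1$ put $\mathfrak a_e=\{c\in\C\mid ce\in L\}$. The hypothesis gives $\mathfrak a_e=(L,e)$. It follows that $\mathfrak a_e=\mathfrak a_{e'}$ whenever $(e,e')$ is a unit. Let $e_0,\dots,e_4$ be the standard basis. The vectors $e_i$ and $e_0+e_i+e_j$, where $i,j\in\{1,2,3,4\}$ and $i\ne j$, have norm $1$ and generate $\La$. By the previous remark they all give the same module $\mathfrak a$. So $\mathfrak a\La\subset L$, and all coordinates of the vectors of $L$ lie in $\mathfrak a$. Thus $L=\mathfrak a\La$. Since $L$ is free of rank $5$, the module $\mathfrak a$ is free of rank $1$.
\end{proof}

\section{Elliptic surfaces}

The construction \eqref{eq:Z} makes sense for every $I=(I_8,\dots,I_{40})\in\C^5$. It gives a proper family of surfaces $Z_I$ with modules $L_I$. The singularity over $o$ always has type $E_7$, so it is resolved simultaneously, and the fibre over $o$ has Kodaira type $\mathrm{III}^*$. The five coefficients in \eqref{eq:pq} also form a coordinate system on $\C^5$.

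For $g_2=3xv$ and $g_3=p$ we have $g_2^3-27g_3^2=27f$, where
\begin{equation}\label{eq:f}
f=x^3q-p^2=x^5-I_{16}x^4+I_{32}x^3-\tfrac14(I_{24}^2-I_8I_{40})x^2+I_{24}I_{40}x-I_{40}^2.
\end{equation}
The map $I\mapsto f$ is a local isomorphism to the space of monic quintics wherever $I_{40}\ne0$. Substituting \eqref{eq:salmon}, we find
\begin{equation}\label{eq:roots}
f=\prod_{i=1}^5(x-\sigma_5^3a_i),\qquad\text{and hence}\qquad \disc f=I_{40}^3\,\Theta.
\end{equation}

Let $c\cdot I$ denote the weighted action of $c\in\C^*$. If $c=t^6$, the map
\begin{equation}\label{eq:scaling}
(x,v,w,y)\mapsto(t^{12}x,\ t^8v,\ t^{10}w,\ t^{15}y)
\end{equation}
is an isomorphism $Z_I\to Z_{c\cdot I}$. It commutes with $\rho$ and pulls $\Omega$ back to $t^{-1}\Omega$.

\begin{lemma}\label{lem:sing}
Let $\Delta(I)\ne0$. Then $Z_I$ has only isolated hypersurface singularities, and they lie over the roots of $f$. For a root $\xi$ of multiplicity $m$ there are the following possibilities.
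\begin{enumerate}
\item[(a)] $p(\xi)\ne0$. There are three points of type $A_{m-1}$, permuted by $\rho$ (none if $m=1$).
\item[(b)] $p(\xi)=0$ and $\xi\ne0$. Then $m=1$, and there is one node, fixed by $\rho$.
\item[(c)] $\xi=0$ and $q(0)\ne0$. If $I_{24}\ne0$, then $m=2$ and there is no singular point. If $I_{24}=0$, then $m=3$ and there are three nodes, permuted by $\rho$.
\item[(d)] $\xi=q(0)=0$ and $I_{24}\ne0$. Then $m=2$, and there is one point of type $D_4$.
\item[(e)] $\xi=0$ and $I_{24}=I_{32}=I_{40}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A singular point of $Z_I$ is a singular point of its fibre, which gives the first statement. In cases (a) and (c) we have $q(\xi)\ne0$. So three points of $C$ lie over $\xi$, and $x-\xi$ is a local coordinate at each of them. In case (a) the fibres have type $\mathrm I_m$. In case (c) the equation is
$$y^2=4w^3-3xvw+\tfrac12I_{24}x+\tfrac18I_8x^2,$$
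where $v$ is a unit, and the claim is clear. In cases (b) and (d) we have $q(\xi)=0$. So $v$ is a local coordinate, and $x-\xi$ vanishes to order $3$. The leading part of the equation is $y^2=-3\xi vw$ in case (b), and $y^2=4w^3+cv^3$ with $c\ne0$ in case (d). The only remaining possibility is $\xi=q(0)=I_{24}=0$, which is (e).
\end{proof}

Put $N(I)=\int_{Z_I}\Omega\wedge\overline\Omega$. By \eqref{eq:scaling},
\begin{equation}\label{eq:N}
N(c\cdot I)=|c|^{-1/3}N(I).
\end{equation}

\begin{lemma}\label{lem:norm}
Suppose that at the point $I_0$ at least one of $q$, $f$ has only simple roots. Then $N$ and $1/N$ are bounded near $I_0$. In particular, if $\Delta(I)\ne0$, then $\Omega$ is holomorphic on every resolution of $Z_I$.
\end{lemma}

\begin{proof}
The period lattice of $dw/y$ on $y^2=4w^3-g_2w-g_3$ has area
$$4\pi^2\,\mathrm{Im}\,\tau\,|\eta(\tau)|^4\,|g_2^3-27g_3^2|^{-1/6},$$
where $\tau$ is the modulus of the curve and $\eta$ is the Dedekind function. The function $\mathrm{Im}\,\tau\,|\eta(\tau)|^4$ is bounded on $\Hp$. Therefore
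$$N(I)\le\mathrm{const}\int_\C|q(x)|^{-2/3}|f(x)|^{-1/6}\,d^2x.$$
At infinity the integrand is $O(|x|^{-13/6})$, uniformly for $I$ near $I_0$. On a small disc it is at most a constant times $\prod|x-r_j|^{-\alpha_j}$, where the $r_j$ are the nearby roots of $q$ and $f$. By the hypothesis $\sum\alpha_j\le3/2$. H\"older's inequality bounds the integral over the disc independently of the $r_j$. A lower bound for $N$ is obtained by integrating over a fixed disc which contains no roots. Finally, a square integrable meromorphic $2$-form on a smooth surface is holomorphic.
\end{proof}

Let $U\subset\C^5$ be the complement of the hypersurface $\Delta\cdot\Theta\cdot I_{40}\cdot\Res(p,q)=0$. The group $\C^*$ acts freely on $U$. By \eqref{eq:roots} and Lemma \ref{lem:sing}, the surfaces $Z_I$ are smooth for $I\in U$. So the modules $L_I$ form a local system on $U$.

\begin{lemma}\label{lem:hodge}
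Let $I\in U$.
\begin{enumerate}
\item The module $L_I$ is free of rank $5$. Its form has signature $(4,1)$, and all norms are integers.
\item The $(2,0)$-part of $L_I\otimes_\Z\C$ is spanned by $[\Omega]$, and $([\Omega],[\Omega])=-N(I)$.
\item For $t\in\mu_6$ the automorphism \eqref{eq:scaling} acts on $L_I$ as a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $Z_I$ is a relatively minimal elliptic surface with a section over a curve of genus $1$, and $\chi(\mathcal O)=\deg\mathcal L=2$. Hence $b_1=2$, $b_2=26$, $p_g=2$, and the cohomology has no torsion. The functions $1,v$ form a basis of $H^0(\mathcal L)$, so $\Omega/v$ and $\Omega$ form a basis of $H^{2,0}$. The form $\Omega/v$ is invariant under $\rho$. This proves the second statement.

The fixed points of $\rho$ lie in three fibres. Each of the two fibres with $v=0$ contains three of them. The automorphism $\rho$ preserves every component of the fibre of type $\mathrm{III}^*$, so its fixed set there has Euler characteristic $9$. The trace of $\rho^*$ is $-1$ on both $H^1$ and $H^3$. By the Lefschetz formula its trace on $H^2$ is $15-4=11$. So $L_I$ has rank $(26-11)/3=5$. The $\w$-eigenspace has no $(0,2)$-part, and its $(1,1)$-part is orthogonal to an invariant K\"ahler class. The Hodge index theorem now gives the signature. The norms are integers because $\alpha^2=-2\,\alpha\cdot\rho^*\alpha$ for $\alpha\in L_I$.

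The automorphisms in the third statement are generated by $\rho$ and $y\mapsto-y$. The latter acts as $-1$ on the orthogonal complement of the zero section and the components of fibres. The classes of these curves are invariant under $\rho$, so this complement contains $L_I$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $Y$ be an irreducible component of $\C^5\setminus U$. The monodromy of $L_I$ around a general point of $Y$
\begin{enumerate}
\item has order dividing $6$, if $Y=\{\Delta=0\}$;
\item is the reflection in a vector of norm $2$, if $Y=\{\Theta=0\}$;
\item is trivial otherwise.
\end{enumerate}
In the last two cases, all singular points of the surface over a general point of $Y$ are nodes.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The polynomial $\Delta$ is irreducible. At a general point of $Y$ we have $q=(x-r)^2$, $p(r)\ne0$, and $f$ has simple roots, as the example $q=x^2$, $p=1$ shows. The curve $C$ has a cusp, the fibre over the cusp is a smooth elliptic curve, and the surface is smooth outside this fibre. Deform $q$ to $(x-r)^2-t$. The second equation of \eqref{eq:Z} defines a topologically trivial torus bundle over a small ball in the $(x,v)$-plane. So the monodromy is the identity outside $C_0\times(S^1)^2$, where $C_0$ is the Milnor fibre of the cusp. On this product it is $h\times\mathrm{id}$, where $h$ is the monodromy of the cusp.

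The map $h^6$ acts trivially on $H_1(C_0)$. Since $\partial C_0$ is connected, we have $H_1(C_0)=H_1(C_0,\partial C_0)$, so the variation map $H_*(C_0,\partial C_0)\to H_*(C_0)$ of $h^6$ is zero. By the K\"unneth formula the same holds for $h^6\times\mathrm{id}$. Hence the sixth power of the monodromy is trivial.

\item The vanishing class of a node fixed by $\rho$ is invariant, because $\rho$ has odd order. It is therefore orthogonal to $L_I$, and such nodes do not contribute to the monodromy. At a general point of $Y$ we have $I_{40}\ne0$, and $f$ has one double root $\xi$ and three simple roots. By Lemma \ref{lem:sing}, $p(\xi)\ne0$, there are three nodes over $\xi$, and any other singular point is a fixed node. Since $\partial f/\partial I_{40}=-2p$, varying $I_{40}$ gives a disc transversal to $Y$. The total space over this disc is smooth. The three vanishing classes $\delta,\rho^*\delta,\rho^{*2}\delta$ are pairwise orthogonal and have square $-2$. By the Picard--Lefschetz formula, the monodromy on $L_I$ is the reflection in $\delta-\rho^*\delta$. This vector has norm $2$.

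\item If $Y\ne\{I_{40}=0\}$, then $f$ has simple roots at a general point of $Y$. At a general point of $I_{40}=0$ we have $I_{24}q(0)\ne0$, and the non-zero roots of $f$ are simple by \eqref{eq:f}. In both cases Lemma \ref{lem:sing} allows only nodes fixed by $\rho$.\qedhere
\end{enumerate}
\end{proof}

\section{Modular variety}

Let $\pi\colon\D\to\PP$ send a point to the stable cubic surface with this period. It is an unramified covering over $U/\C^*$. Its ramification index is $6$ over $\Delta=0$, it is $2$ over $\Theta=0$, and it is $1$ over every other divisor. Put $\D_U=\pi^{-1}(U/\C^*)$.

\begin{proposition}\label{prop:comparison}
Let $I\in U$ and let $z\in\D_U$ lie over $I$. There is an isometry $\psi\colon\La\to L_I$ with the following property. For every path $I(t)$ in $U$ starting at $I$, with lift $z(t)$ starting at $z$, the parallel transport to $L_I\otimes_\E\C$ of the class $[\Omega]$ of $Z_{I(t)}$ spans the line $\psi(z(t))$.
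\end{proposition}

\begin{proof}
Put $L=L_I$.

\emph{Step 1: a holomorphic map between the balls.} By the third statement of Lemma \ref{lem:hodge}, the flat bundle with fibres $\D(L_I)$ descends to $U/\C^*$. The group $\pi_1(\D_U)$ is generated by loops around the components of $\D\setminus\D_U$. By Lemma \ref{lem:monodromy} and the values of the ramification indices, the pull-back of the flat bundle to $\D_U$ is trivial. So $[\Omega]$ defines a holomorphic map $\Psi\colon\D_U\to\D(L)$. By the Riemann extension theorem and the maximum principle, it extends to $\Psi\colon\D\to\D(L)$. For every $\gamma\in\Gamma$ there is a monodromy transformation $g\in\Aut(L)$ with $\Psi\circ\gamma=g\circ\Psi$.

Write the points of $\D$ as $(1,\zeta)$ with $\zeta\in\C^4$, and put $\kappa=-i\partial\bar\partial\log(1-|\zeta|^2)$. Let $\kappa_L$ be the corresponding form on $\D(L)$. The Schwarz--Pick lemma for balls gives $\Psi^*\kappa_L\le\kappa$.

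\emph{Step 2: this inequality is an equality.} Let $\nu$ be the contraction of $dI_8\wedge\dots\wedge dI_{40}$ with the weighted Euler vector field. The multivalued $4$-form $\Xi=\Delta^{-5/6}\Theta^{-1/2}\nu$ has weight
$$15-\tfrac56\cdot4-\tfrac12\cdot25=-\tfrac56.$$
(This is the Riemann--Hurwitz formula for $\pi$; compare \cite{CGHL}.) Choose locally on $\D_U$ a holomorphic lift $\tilde\pi$ of $\pi$ to $U$. Write $\tilde\pi^*\Xi=b\,d\zeta_1\wedge\dots\wedge d\zeta_4$, and put
$$\varphi=\log(N\circ\tilde\pi)-\tfrac15\log\bigl(|b|^2(1-|\zeta|^2)^5\bigr).$$
If $\tilde\pi$ is replaced by $c\cdot\tilde\pi$ for a holomorphic function $c$ without zeros, then $|b|^2$ is multiplied by $|c|^{-5/3}$. By \eqref{eq:N}, the function $\varphi$ does not change. The expression $|b|^2(1-|\zeta|^2)^5$ is, up to a constant, the squared norm of $\tilde\pi^*\Xi$ in the invariant metric. So $\varphi$ is invariant under $\PG$. Since $b$ has no zeros and $N=-([\Omega],[\Omega])$, we have
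$$i\partial\bar\partial\varphi=\kappa-\Psi^*\kappa_L\ge0.$$
We may therefore regard $\varphi$ as a $\C^*$-invariant plurisubharmonic function on $U$.

Consider a general point of a component of $\C^5\setminus U$. Near a point of $\D$ above it, $|b|$ is bounded away from zero, because the exponents $5/6$ and $1/2$ match the ramification indices $6$ and $2$. The function $N$ is bounded there by Lemma \ref{lem:norm}. Thus $\varphi$ is locally bounded above outside an algebraic subset of codimension at least $2$ in $\C^5$. Hence it extends to a $\C^*$-invariant plurisubharmonic function on $\C^5$. This extension is bounded above near the origin, and every orbit approaches the origin. So it is bounded above on $\C^5$, and is therefore constant. We conclude that $\Psi^*\kappa_L=\kappa$.

It follows that $\Psi$ is induced by a linear isomorphism $\psi\colon\La\otimes_\E\C\to L\otimes_\E\C$ which multiplies the form by a positive constant.

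\emph{Step 3: the lattices.} Let $e\in\La$ have norm $1$. By Step 1 there is $c\in\C^*$ such that $g=c\,\psi h_e\psi^{-1}$ lies in $\Aut(L)$. Then $c$ is an eigenvalue of multiplicity $4$ of a matrix in $GL_5(\E)$. So $c$ lies in $K$ and is a unit of $\E$. Thus $\psi^{-1}(L)$ is preserved by $h_e$. By Lemma \ref{lem:invariant} we can rescale $\psi$ so that $\psi(\La)=L$. Now $\psi$ multiplies the form by a positive integer $n$, since the norms in $L$ are integers.

By Lemma \ref{lem:monodromy}, the monodromy around $\Theta=0$ is the reflection in a vector $\psi(r)$ with $n\cdot(r,r)=2$. The corresponding element of $\PG$ fixes a point of $\D'$, so $r$ is orthogonal to a point of $\D'$. Hence $(r,r)\ne1$, and $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $I_0$ be the vector of invariants of $S$, and let $z\in\D'$ lie over it. Let $B$ be a small ball around $I_0$. Choose $I\in B\cap U$ and a point over $I$ close to $z$. We use Proposition \ref{prop:comparison} to identify $L_I$ with $\La$.

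\emph{Step 1: specialization.} The singularities of $Z(S)$ are isolated hypersurface singularities, so their Milnor fibres have $H^1=0$. The exact sequence of vanishing cycles shows that the specialization map
$$H^2(Z(S),\Z)\to H^2(Z_I,\Z)$$
is injective, and that its image is the orthogonal complement of the group $V$ of vanishing classes. This map commutes with $\rho^*$ and with the cup product. Put $R=(1-\rho^*)V\subset L_I$. A vector of $L_I$ is orthogonal to $V$ if and only if it is orthogonal to $R$. Thus
$$L(S)=R^\perp\subset\La.$$

Take a general disc through $I_0$. After a finite base change it lifts to a disc in $\D$ centred at $z$, and the monodromy on $L_I$ becomes trivial. By Proposition \ref{prop:comparison}, the limit Hodge structure on $L_I$ is pure and its $(2,0)$-part is the line $z$. Specialization is a morphism of mixed Hodge structures \cite[Chapter 11]{PS}, so $L(S)$ is pure of weight $2$.

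Let $\tilde Z$ be a resolution of $Z(S)$. The kernel of $H^2(Z(S),\C)\to H^2(\tilde Z,\C)$ has weights less than $2$. The image consists of the classes which vanish on the exceptional curves. By Lemma \ref{lem:norm} it contains the class of $\Omega$. Hence $[\Omega]\in L(S)\otimes_\E\C$ is well defined, non-zero and of type $(2,0)$. It therefore spans $z$. In particular $R$ is orthogonal to $z$, so $R$ is positive definite and $L(S)$ is nondegenerate.

\emph{Step 2: the first statement.} Near its singular points, $Z(S)$ is the level set $G=I_{40}$ of the function
$$G=4w^3-3xvw+\tfrac12I_{24}x+\tfrac18I_8x^2-y^2$$
on the smooth threefold $(C\setminus\{o\})\times\C^2$. Neither $G$ nor $C$ depends on $I_{40}$. After a general small change of the other four invariants, the line on which only $I_{40}$ varies meets $\C^5\setminus U$ only at general points of its components. By the last statement of Lemma \ref{lem:monodromy}, $G$ becomes a Morse function. So the homology of the Milnor fibres is generated by the cycles which vanish at nodes along a distinguished system of paths to the critical values \cite[Chapter 2]{AGV}. Such a class $\delta$ is either invariant under $\rho$, or orthogonal to $\rho^*\delta$. Hence $\delta-\rho^*\delta$ is zero or has norm $2$. Thus $R$ is generated by vectors of norm $2$. The same holds for the contribution to $R$ of each orbit of singular points.

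Conversely, let $r\in\La$ be any vector of norm $2$ orthogonal to $z$. A general point of the mirror $r^\perp$ close to $z$ determines a loop in $B\cap U$ around $\Theta=0$. By Proposition \ref{prop:comparison}, its monodromy is a scalar multiple of $s_r$. This monodromy is the identity on $L(S)$. The scalar is $1$, because $s_r$ fixes $[\Omega]$. So $r$ is orthogonal to $L(S)$.

We have shown that $L(S)$ is the orthogonal complement of all vectors of norm $2$ orthogonal to $z$. This proves the first statement of the theorem.

\emph{Step 3: the second statement.} Since $z\in\D'$, the lattice $L(S)^\perp$ has no vectors of norm $1$. By Proposition \ref{prop:embedding} it remains to show that this lattice is admissible.

Suppose that $S$ is not cyclic. Then $R$ is the orthogonal sum of the contributions of the roots of $f$, which fall under cases (a)--(d) of Lemma \ref{lem:sing}. Three points of type $A_{m-1}$ permuted by $\rho$ contribute the hermitian lattice $A_{m-1}$. A fixed node contributes nothing. In case (d) the form $dv\wedge dw\wedge dy$ is invariant, so the vanishing cohomology is isomorphic, as a representation of $\rho$, to the Milnor algebra. The latter has the basis $1,v,w,vw$, with eigenvalues $1,\w,\w^2,1$. This contribution therefore has rank $1$, and by Step 2 it is $A_1$. The multiplicities of the roots add up to $5$, so $R\simeq R_m$ for some partition $m$ of $5$. By the first statement of Lemma \ref{lem:admissible}, $R$ is primitive. Hence $L(S)^\perp=R$.

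Suppose that $S$ is cyclic. By \cite[Propositions 1 and 2]{B} we can assume that $z=j_0(\tau')$ for some $\tau'\in\Hp$, and we have $H^\perp\simeq D_3$. This lattice is generated by vectors of norm $2$, so $L(S)\subset H$. If $L(S)=H$, we are done. Otherwise $L(S)$ has rank $1$, so $\tau'\in K$, and the stabilizer of $z$ is larger than the group generated by the reflections in $H^\perp$. By \cite[Proposition 4]{B}, the latter happens only when $\tau'$ is equivalent to $i$ or $\w$ under $SL_2(\Z)$. So $\tau'$ is equivalent to $\w$, and $L(S)$ is generated by a vector of norm $-3$. Then $D(L(S)^\perp)\simeq\E/3\E$ has a generator of norm $1/3$ modulo $\Z$. The same is true for $D(D_4)$, with the generator $(1,1,1,1)/\theta$. By Lemma \ref{lem:admissible}, $L(S)^\perp\simeq D_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strata}]
For any isometry $L(S)\to M$, the composition $L(S)\to M\subset\La$ is an embedding as in the second statement of Theorem \ref{th:main}. So the image of $[\Omega]$ is a period of $S$ and lies in $\D(M)^\circ$. This shows that the map is well defined and injective. Conversely, let $z\in\D(M)^\circ$. Since $M^\perp$ has no vectors of norm $1$, the point $z$ is the period of a smooth surface $S$. The vectors of norm $2$ orthogonal to $z$ are exactly those in $M^\perp$, so $M(S)=M$. The first statement of Theorem \ref{th:main} now gives surjectivity.
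\end{proof}

\section{Sylvester form}

We first express some periods of $\Omega$ as simple integrals.

\begin{lemma}\label{lem:thimble}
Let $\Delta(I)\ne0$, and let $\xi$ be a simple root of $f$ with $p(\xi)\ne0$. Take a path from $\xi$ to $\infty$ which ends along a ray and otherwise avoids the zeros of $xqf$. Then
$$\int_\xi^\infty x^{-1/4}q^{-5/12}F\bigl(f/(x^3q)\bigr)\,dx$$
is a non-zero constant times the integral of $\Omega$ over an integral $2$-cycle in the smooth part of $Z_I$. Here $F$ is continued from $x=\xi$. The constant depends only on the branches of the roots and on the orientation. The cycle can be chosen to vary continuously with $I$ and the path.
\end{lemma}

\begin{proof}
Lift the path to $C$. For a $1$-cycle $\delta$ in a smooth fibre put $\varpi_\delta=\int_\delta dw/y$. The fibre has $1728/j=f/(x^3q)$. Recall the classical identity $E_4^{1/4}=F(1728/j)$, where $E_4$ is the normalized Eisenstein series. For the cycle vanishing at $\xi$ it gives $\varpi_\delta=2\pi(36xv)^{-1/4}F(f/(x^3q))$, with a suitable fourth root. So our integral is a constant times $\int\varpi_\delta\,dx/v$. It converges, because every $\varpi_\delta/v$ is $O(|x|^{-13/12})$ at infinity.

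Let $Z_o$ be the preimage of a small disc around $o$. It retracts onto the fibre of type $\mathrm{III}^*$. So $H_1(Z_o)=0$, and $H_2(Z_o)$ is generated by algebraic curves. Hence a $1$-cycle $\delta$ in a smooth fibre of $Z_o$ bounds a chain in $Z_o$, and the integral of $\Omega$ over this chain depends only on $\delta$. The difference between this integral and $\int_o^x\varpi_\delta\,dx/v$ is linear in $\delta$ and locally constant in $x$. It is thus a linear form invariant under the monodromy around $o$. This monodromy has eigenvalues $\pm i$, so the difference is zero. The required cycle is obtained by following the Lefschetz thimble along the path into $Z_o$ and closing it there.
\end{proof}

Consider the following vectors of $\La$:
$$k_i=e_0+e_i\quad(1\le i\le4),\qquad k_5=(2,1,1,1,1),\qquad k_0=(3,1,1,1,1).$$
For distinct $i,j\in\{1,\dots,5\}$ we have $(k_i,k_i)=0$, $(k_i,k_j)=-1$ and $(k_i,k_0)=-2$. The reflections in the vectors $k_i-k_j$ generate a group $S_5$ which permutes $k_1,\dots,k_5$ and fixes $k_0$. The point $k_0$ is the period of the Clebsch surface, whose automorphism group is $S_5$. So this group is the whole stabilizer of $k_0$ in $\PG$.

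We will need the polynomials $p_a,q_a$ on the ray $a=(1,1,1,1,t)$, $t\ge1$. With $\epsilon=1/t$, a direct calculation gives
\begin{equation}\label{eq:ray}
\begin{aligned}
p_a&=\sqrt t\,\Bigl((x-1)^2+\epsilon x\bigl(x-\tfrac12-\tfrac{\epsilon x}8\bigr)\Bigr),\\
q_a&=(x-1)^2+\epsilon\bigl(\tfrac34-\tfrac\epsilon4+\tfrac{\epsilon^2}{64}\bigr)(x-1)+\epsilon\bigl(\tfrac12-\tfrac\epsilon8\bigr)^2.
\end{aligned}
\end{equation}
Both polynomials have degree $2$ and are positive for $x\ge1$. So the argument $1-p_a^2/(x^3q_a)$ of $F$ stays off the cut $[1,\infty)$, and this remains true for $a$ close to the ray. Thus the $\Pi_i$ are holomorphic near $\one$, and their continuations along the ray are given by \eqref{eq:Pi} with real paths and principal branches.

\begin{proof}[Proof of Theorem \ref{th:formula}]
\emph{Step 1: the $\Pi_i$ are linear functions of the period.} Let $\tilde{\mathcal A}$ be the universal cover of $\mathcal A$. For $a\in\tilde{\mathcal A}$, let $I(a)\in\C^5$ be the point with $p=p_a$ and $q=q_a$. A polynomial $p$ of degree at most $2$ with $p(0)\ne0$ is determined up to sign by $p^2$ modulo $x^3$. So by \eqref{eq:f} and \eqref{eq:roots}, $I(a)$ is the vector of invariants of $S_a$ rescaled by $\sigma_5^{-3/2}$. Let $z\colon\tilde{\mathcal A}\to\D'$ be a holomorphic lift of the period map with $z(\one)=k_0$.

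Where $I(a)\in U$, Proposition \ref{prop:comparison} gives a vector $\tilde z(a)=\psi^{-1}[\Omega]$ spanning $z(a)$. The map $a\mapsto I(a)$ has discrete fibres, and it is ramified to order $2$ over $\Theta=0$. By Lemma \ref{lem:monodromy}, $\tilde z$ is single-valued. By Lemma \ref{lem:norm}, its norm is locally bounded and bounded away from zero. So $\tilde z$ extends holomorphically and without zeros to $\tilde{\mathcal A}$. By Lemma \ref{lem:thimble} there is a linear map $\Phi\colon\La\otimes_\E\C\to\C^5$ such that
$$(\Pi_1,\dots,\Pi_5)=\Phi(\tilde z(a))$$
on a non-empty open set close to $\one$. This equality then holds in a neighbourhood of $\one$, and it gives the analytic continuation.

\emph{Step 2: symmetry.} Near $\one$ the map $z$ is equivariant with respect to an isomorphism from the group permuting the $a_i$ to the stabilizer of $k_0$. All automorphisms of $S_5$ are inner. So after changing the lift we have $z(sa)=s\,z(a)$ for all $s\in S_5$. The vectors $\tilde z(sa)$ and $s\tilde z(a)$ are proportional and have the same norm $-N(I(a))$. Their ratio is a holomorphic function of absolute value $1$, equal to $1$ at $a=\one$. So they coincide. The vectors $\tilde z(a)$ span $\La\otimes_\E\C$, and permuting the $a_i$ permutes the $\Pi_i$. Hence $\Phi$ is equivariant. This means that there are $\alpha,\beta\in\C$ with
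\begin{equation}\label{eq:alphabeta}
\Pi_i=\alpha\,(\tilde z,k_i)+\beta\,(\tilde z,k_0),\qquad1\le i\le5.
\end{equation}

Complex conjugation $Z_I\to Z_{\bar I}$ preserves the orientation, takes $\rho$ to $\rho^{-1}$, and takes $\Omega$ to $\overline\Omega$. By Proposition \ref{prop:comparison} it gives an antilinear isometry $c$ of $\La$ with $z(\bar a)=c\,z(a)$ near $\one$. As a transformation of $\D$, it fixes $k_0$ and commutes with $S_5$. Coordinatewise conjugation has the same properties. The composition of the two is a central element of the stabilizer $S_5$, so it is trivial. Hence $z(\bar a)=\overline{z(a)}$.

\emph{Step 3: $\beta=0$.} The ray $a=(1,1,1,1,t)$, $t\ge1$, lies in $\mathcal A$. By Step 2 and analytic continuation, on this ray we have $z(a)=(1,u,u,u,u)$ with $u$ real and $|u|<1/2$. Here $u=1/3$ for $t=1$, and $u\ne0$ because $z(a)\in\D'$. So $0<u<1/2$. As $t\to\infty$, formulas \eqref{eq:ray} give
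$$t^{-5/2}p_a(tx)\to x^2,\qquad t^{-2}q_a(tx)\to x^2.$$
Thus $S_a$ tends to the non-stable point $(-8:1:0:0:0)=(8:1:0:0:0)$, and $z(a)$ leaves every compact subset of $\D$. Therefore $u\to1/2$, that is, $z(a)\to k_5$.

On the other hand, $F(1-s)$ is positive for $s\ge0$ by Euler's integral, and it is asymptotic to a positive multiple of $s^{-1/12}$ as $s\to\infty$. So it lies between two positive multiples of $(1+s)^{-1/12}$. For $x\ge2$ the polynomials $p_a$ and $q_a$ are comparable to $\sqrt t\,x^2$ and $x^2$, uniformly in $t$. Hence the integrand of \eqref{eq:Pi} is positive for $x\ge1$, and for $x\ge2$ it is comparable to $x^{-1}(x+t)^{-1/12}$. For large $t$ this gives
$$\Pi_5\le c_1t^{-1/12},\qquad \Pi_1\ge c_2t^{-1/12}\log t,$$
with positive constants $c_1,c_2$. So $\Pi_5/\Pi_1\to0$. By \eqref{eq:alphabeta} we get $\alpha(k_5,k_5)+\beta(k_5,k_0)=0$, that is, $\beta=0$.

Since $\Pi_1\ne0$ on the ray, $\alpha\ne0$. The coordinates of the vector $-\alpha\tilde z=(z_0,\dots,z_4)$ satisfy
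$$z_0-z_i=\Pi_i\quad(1\le i\le4),\qquad 2z_0-z_1-z_2-z_3-z_4=\Pi_5.$$
Solving these equations gives the formula of the theorem.
\end{proof}

\section{Cyclic surfaces}\label{sec:cyclic}

So far we have used the lattice-theoretic results of \cite{B}, but not formula \eqref{eq:B}. We now derive this formula from Theorem \ref{th:main}.

Let $X$ be the surface $s^3+y^2z-4x^3+g_2xz^2+g_3z^3=0$, and put $d=g_2^3-27g_3^2$. Its invariants $I_8$ and $I_{16}$ are polynomials in $g_2,g_3$ of modular weights $6$ and $12$. The invariant $I_{16}$ vanishes at the Fermat surface $g_2=0$, and $\Delta$ vanishes when $d=0$. So after a constant rescaling we have $I_{16}=g_2^3$ and $I_8^2=64\cdot27g_3^2$. Then
$$q=x(x-d),\qquad f=x^4(x-g_2^3).$$
Suppose that $g_2,g_3$ are positive and $0<d<h$, where $h=27g_3^2$. Apply Lemma \ref{lem:thimble} to the root $\xi=g_2^3$. The substitution $x=d+h/(1-u)$ turns the integral into
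$$h^{-1/12}\int_0^1\Bigl(1+\frac dh(1-u)\Bigr)^{-2/3}(1-u)^{-11/12}F(u)\,du.$$
Expand the first factor by the binomial theorem. Termwise integration and Gauss's summation formula give
$$\int_0^1(1-u)^{r-1}F(u)\,du=\frac{\Gamma(r)\Gamma(r+\frac12)}{\Gamma(r+\frac{11}{12})\Gamma(r+\frac7{12})},$$
where $\Gamma(\cdot)$ is the gamma function. With $c_0=\Gamma(\frac1{12})\Gamma(\frac7{12})/\Gamma(\frac23)$, our integral is therefore
$$c_0\,h^{-1/12}\,{}_2F_1\bigl(\tfrac1{12},\tfrac7{12};1;-d/h\bigr)=c_0\,g_2^{-1/4}F(d/g_2^3),$$
by Pfaff's transformation. This is a constant times a primitive period of the branch curve $y^2=4x^3-g_2x-g_3$. Now continue analytically in $(g_2,g_3)$, deforming the path of integration. We find that the periods of $\Omega$ on $Z(X_\tau)$ contain a non-zero multiple of $\Z+\tau\Z$, for all $\tau$ outside a countable set.

Choose a holomorphic lift $\Hp\to\D'$ of $\tau\mapsto\Pe(X_\tau)$. Its image lies in the union of countably many translates of $j_0(\Hp)$, and hence in one of them. So we can write the lift as $j_0(\tau')$, with $\tau'$ holomorphic in $\tau$. For $\tau$ outside a countable set we have $L(X_\tau)\simeq H$, and by Theorem \ref{th:main} all periods of $\Omega$ lie in a multiple of $K+K\tau'$. Hence $\tau'=g\tau$ for some $g\in PGL_2(K)$. This group is countable, so one element $g$ works for all $\tau$.

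Equivalent values of $\tau$ give isomorphic surfaces. Moreover $\Aut(H)$ acts on $j_0(\Hp)$ through $PSL_2(\Z)$ by \cite[Lemma 1]{B}. So Corollary \ref{cor:strata} shows that $g$ conjugates $PSL_2(\Z)$ into itself. It follows that $g$ takes cusps to cusps, and so $g\in PSL_2(\mathbb R)$. Comparing covolumes, we see that $g$ normalizes $PSL_2(\Z)$. Hence $g\in PSL_2(\Z)$. By Proposition \ref{prop:embedding}, the corresponding automorphism of $H$ extends to $\La$. Therefore $\Pe(X_\tau)=j_0(\tau)\bmod\PG$.

\end{document}
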